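# Optimal Bell tests with phase-space measurements on a few slits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest violation of the CHSH inequality by two particles that each pass an $N$-slit grating and are detected in the far field. For every $N\ge3$ it equals $2\sqrt2\,(2\lambda-1)^2$, where $\lambda$ is the leading discrete prolate spheroidal eigenvalue at half bandwidth. No state, phase mask or processing of the screen data does better. Three slits are necessary and sufficient for a violation, and the gap to Tsirelson's bound is asymptotic to $2^{23/4}\sqrt{\pi N}\,(3-2\sqrt2)^N$. The optimal observables have Wigner symbols bounded by one, so the violation also certifies Wigner negativity. We then admit every observable with this property. Three slits now give exactly $2\sqrt2$. Two slits give $2.803$, which is optimal for well-separated Gaussian slits.

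## I. Introduction

The argument of Einstein, Podolsky and Rosen concerned positions and momenta [1], but most tests of Bell's theorem use spins or polarizations. Bell pointed out one obstacle to going back: a non-negative Wigner function is a local hidden-variable model for position and momentum measurements [2]. The same is true for all observables whose Wigner symbols are bounded by one [3]. A violation of the Clauser–Horne–Shimony–Holt (CHSH) inequality [4] with such observables therefore reveals both nonlocality and a negative Wigner function.

Arora and Asadian built a test of this kind from modular variables, $N$-slit gratings and distant screens [5]; a related test is due to Ketterer *et al.* [6]. The value found in Ref. [5] is $2\sqrt2\,(1-1/N)^2$ for even $N$. It exceeds the local bound from $N=8$ on, and approaches Tsirelson's bound $2\sqrt2$ [7] with an error of order $1/N$. The authors asked whether better combinations of modular variables could reveal nonlocality with fewer slits.

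Without a limit on the aperture, Tsirelson's bound can be approached with position and momentum measurements [8], and even attained, using continuous prolate spheroidal functions [9]. The best values we know of for states with few peaks are those of Wenger *et al.* [10]. They found $1.895$ for two peaks and, numerically, $2.764$ for four, with convergence to $2\sqrt2$ as peaks are added. Recent work searches numerically for homodyne violations [11], uses grid states with more parties [12], or adds photon counting [13]. To our knowledge, no optimum has been established for a fixed number of slits.

Here we find that optimum for the apparatus of Ref. [5], and we answer the question raised there. The main difficulty is the upper bound. Biased measurements can outperform unbiased ones in a CHSH test [14], so it is not enough to maximize a fringe visibility. We combine a recent concentration theorem of Abreu and Speckbacher [15] with two further ingredients: a concavity property of the prolate eigenvalue and a CHSH bound for biased observables.

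Section II fixes the framework. Section III constructs the tests and states their optimality, and Section IV describes their implementation. Sections V and VI discuss the scope and conclude. The Appendix contains the detailed proofs.

## II. Framework for a Bell test with $N$ slits

We set $\hbar=1$ and consider

$$S=\langle A_0\otimes(B_0+B_1)+A_1\otimes(B_0-B_1)\rangle .$$

Following Ref. [5], we call a Hermitian observable *admissible* if

(a) $\|A\|\le1$, and

(b) its Wigner–Weyl symbol obeys $|\mathcal W_A(q,p)|\le1$.

With admissible observables, every state with a non-negative Wigner function has $|S|\le2$. We will use the fact that $g(\hat q)e^{-i\hat pa}$ has the symbol $g(q+a/2)e^{-ipa}$.

Let $|n\rangle$ have the wave function $\varphi(q-nL)$, where the normalized slit profile $\varphi$ is supported in $|q|\le L/4$. Each party's *slit space* is spanned by $N$ consecutive states $|n\rangle$. The shared state is arbitrary.

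### Far-field readout

A distant screen measures $p$. Put $\theta=pL \bmod 2\pi$. In the state $\sum_nc_n|n\rangle$, this modular momentum has the density $|P(\theta)|^2/2\pi$, where $P=\sum_nc_ne^{-in\theta}$. Given $\theta$, the diffraction order has a distribution that does not depend on the state. Any rule that assigns a value in $[-1,1]$ to the screen position is therefore represented on the slit space by a Toeplitz matrix

$$T(f)_{nm}=\int_{-\pi}^{\pi}f(\theta)\,e^{i(n-m)\theta}\,\frac{d\theta}{2\pi},\qquad |f|\le1 .$$

A *far-field setting* consists of a trace-preserving operation $\Lambda$ on the slit space, followed by such a readout. Its observable is $\Lambda^*(T(f))$. Phase masks, which give each slit its own phase, are a special case. Reference [5] uses a mask and $f=\cos\theta$.

Let $\lambda(s)$ be the largest eigenvalue of $T(f)$ when $f$ is the indicator of the arc $|\theta|\le\pi s$. This is Slepian's eigenvalue $\lambda_0(N,W)$ with $W=s/2$ [16]. Define

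$$v_N=2\lambda(1/2)-1 .$$

It is the largest eigenvalue of $T(h)$ for the square wave

$$h(\theta)=\operatorname{sgn}\cos\theta=\frac4\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}\cos(2j+1)\theta .$$

The sequence $v_N$ is non-decreasing, since each matrix is a principal submatrix of the next. Direct diagonalization gives

$$v_3=\frac{2\sqrt2}{\pi},\qquad v_4=\frac{2(1+\sqrt{13})}{3\pi},\qquad v_5=\frac{2\sqrt{22}}{3\pi}.$$

## III. The construction

### A. Far-field tests

Let $\hat Z=Z(\hat q)$ with $Z(q)=\operatorname{sgn}\cos(\pi q/L)$, so that $\hat Z|n\rangle=(-1)^n|n\rangle$. The square wave has only odd harmonics, so $h(\hat pL)$ anticommutes with $\hat Z$. Both parties use

$$A_0=h(\hat pL),\qquad A_1=e^{-i\pi\hat Z/4}A_0\,e^{i\pi\hat Z/4}=iA_0\hat Z .$$

Both observables have norm one, and $A_0$ has the symbol $h(\theta)$. For odd $k$, the operator $ie^{ik\hat pL}\hat Z$ has the symbol $ie^{ik\theta}Z(q+kL/2)=i^ke^{ik\theta}Z(q+L/2)$. Summing the harmonics gives

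$$\mathcal W_{A_1}=Z(q+L/2)\,h(\theta+\pi/2).$$

Both observables are thus admissible.

Let $|u\rangle$ be the unit eigenvector of $T(h)$ with eigenvalue $v_N$. Then $\hat Z|u\rangle$ has eigenvalue $-v_N$, so

$$|\bar0\rangle=\frac{1+\hat Z}{\sqrt2}|u\rangle,\qquad|\bar1\rangle=\frac{1-\hat Z}{\sqrt2}|u\rangle$$

are orthonormal. On their span, $\hat Z$, $A_0$ and $A_1$ compress to $\sigma_z$, $v_N\sigma_x$ and $v_N\sigma_y$. As in Refs. [8,10], we put a relative phase $\pi/4$ into the state:

$$|\Psi\rangle=\frac{|\bar0\bar0\rangle+e^{i\pi/4}|\bar1\bar1\rangle}{\sqrt2}. \tag{1}$$

Each of the four terms of $S$ then contributes $v_N^2/\sqrt2$.

**Theorem 1.** *Let the parties have $N_A,N_B\ge3$ slits. The maximum of $S$ over all states and all far-field settings is*

$$S_{\max}=2\sqrt2\,v_{N_A}v_{N_B}\ \ge\ \frac{16\sqrt2}{\pi^2}>2 .$$

*It is attained with admissible observables. If one party has only two slits and uses phase masks, no Bell inequality is violated.*

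*Proof.* The construction above attains the stated value. For the upper bound, Claim 3 of the Appendix writes every far-field observable as a convex combination of a constant $\pm1$ and a contraction

$$b+vA',\qquad\|A'\|\le1,\qquad v^2+3b^2\le v_N^2 .$$

Expand $S$, which is affine in each observable. In a term that contains a constant, one party's observables commute, so the value is at most $2$. By Claim 4, the remaining term has value at most $2\sqrt2\,v_{N_A}v_{N_B}$.

With two slits, a phase mask only translates $\theta$. All settings of that party are then functions of a single measurement, which gives a local model. ∎

Slepian's asymptotic formula [16], at $W=1/4$, reads $1-\lambda(1/2)\sim2^{9/4}\sqrt{\pi N}\,(3-2\sqrt2)^N$. For $N_A=N_B=N$ we obtain

$$2\sqrt2-S_{\max}\sim2^{23/4}\sqrt{\pi N}\,(3-2\sqrt2)^N . \tag{2}$$

### B. Combining modular variables

The gap in Eq. (2) is caused by the screen. Conditions (a) and (b) do not require it.

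For $c\in\frac12\mathbb Z$, let $J_c=cL+[-L/4,L/4)$. These windows tile the line. For a Hermitian matrix $M$ on $\ell^2(\mathbb Z)$, define

$$\hat M=\sum_{n,m}M_{nm}\,\mathbf 1_{J_n}(\hat q)\,e^{-i(n-m)\hat pL}.$$

This operator acts as $M\otimes\mathbb 1$ on the integer windows and vanishes on the others. Hence $\|\hat M\|=\|M\|$, and $\hat M$ acts as $M$ on the states $|n\rangle$. Its symbol is

$$\mathcal W_{\hat M}(q,p)=\sum_{n+m=2c}M_{nm}e^{-i(n-m)\theta}\qquad\text{for }q\in J_c . \tag{3}$$

Condition (b) therefore constrains each antidiagonal of $M$ separately.

*Three slits.* Label the slits $-1,0,1$ and let $\Pi$ project onto their windows. Take

$$A_\pm=\Pi\Big(\frac{\hat Z}{\sqrt2}\pm\cos\hat pL\Big)\Pi . \tag{4}$$

By Eq. (3), the symbol has modulus $1/\sqrt2$ on $J_0$ and $J_{\pm1}$. It has modulus $|\cos\theta|$ on $J_{\pm1/2}$ and vanishes elsewhere.

On the span of $|0\rangle$ and $(|{-1}\rangle+|1\rangle)/\sqrt2$, the matrices are $(\sigma_z\pm\sigma_x)/\sqrt2$. On $|{-1}\rangle-|1\rangle$ they equal $-1/\sqrt2$. So $A_\pm$ are admissible, and they act on a qubit as two anticommuting Pauli operators.

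*Two slits.* Put $\eta=2/\pi$ and take

$$M_\pm=\sqrt{1-\eta^2}\,\big(|0\rangle\langle0|-|1\rangle\langle1|\big)\pm\eta\sum_{j\ge0}\frac{(-1)^j}{2j+1}\big(|{-j}\rangle\langle j+1|+\text{h.c.}\big).$$

The symbol is $\pm h(\theta)$ on $J_{1/2}$. It has modulus $\sqrt{1-\eta^2}$ on $J_0$ and $J_1$ and vanishes elsewhere.

The matrix is a direct sum of $2\times2$ blocks. The block on slits $0,1$ is $\sqrt{1-\eta^2}\,\sigma_z\pm\eta\sigma_x$, which is unitary. The other blocks have norms $\eta/(2j+1)<1$. So $\hat M_\pm$ are admissible. The higher harmonics act only outside the slit space, and their role is to enforce (b).

For qubit observables $\mathbf a_x\cdot\boldsymbol\sigma$ and $\mathbf c_y\cdot\boldsymbol\sigma$ with unit Bloch vectors, the largest eigenvalue of the Bell operator is [17]

$$2\sqrt{1+|\mathbf a_0\times\mathbf a_1|\,|\mathbf c_0\times\mathbf c_1|}\,. \tag{5}$$

The cross products have length $1$ in the three-slit construction and $2\eta\sqrt{1-\eta^2}$ in the two-slit one. This proves the first part of the next theorem. The second part is Claim 5.

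**Theorem 2.** *With admissible observables, three slits per party give $S=2\sqrt2$ exactly, and two slits per party give*

$$S=2\sqrt{1+\frac{16}{\pi^2}-\frac{64}{\pi^4}}\approx2.803 .$$

*For two Gaussian slits of width $\sigma$, the supremum of $S$ over all states and all admissible observables tends to this same value as $L/\sigma\to\infty$.*

### C. Remarks

1. *The original states.* For every even $N\ge2$, the state of Ref. [5] is a singlet of the uniform superpositions over even and over odd slits. Pair the slits $(2j,2j+1)$, and let $M$ act as $\cos\beta\,\sigma_z+\sin\beta\,\sigma_x$ on each pair. By Eq. (3), $\hat M$ is admissible when $|\beta|\le\pi/6$. The correlations are $-\cos(\beta-\beta')$. Choosing the angles $-30^\circ,-10^\circ,10^\circ,30^\circ$ for $A_1,B_0,A_0,B_1$ gives $|S|=3\cos20^\circ-\frac12\approx2.319$. The states with $N=2,4,6$ therefore also violate the inequality with admissible observables, as anticipated in Ref. [5].

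2. *Position and momentum.* Suppose that each party has one far-field setting and one position measurement at the grating, as in Ref. [10]. Call the optimum $S'_N$. Measuring $\hat Z$ and $h(\hat pL)$ on the qubit of Section III A gives the Bell operator $\sigma_z\sigma_z+v_N(\sigma_z\sigma_x+\sigma_x\sigma_z)-v_N^2\sigma_x\sigma_x$. Hence

$$S'_N\ge\sqrt{1+6v_N^2+v_N^4}\,. \tag{6}$$

   The form of this expression is from Ref. [10]. Claim 6 shows that it is asymptotically optimal: $2\sqrt2-S'_N$ is asymptotic to one half of Eq. (2).

3. *Comparison.* The table lists values of $S$. The first two rows are earlier results, with $N$ counting peaks for Ref. [10]. The other rows come from the closed forms above. The scheme of Ref. [5] needs more than 200 slits to match the five-slit far-field value.

| Test | $N=2$ | $N=3$ | $N=4$ | $N=5$ |
|---|---|---|---|---|
| Far field, Ref. [5] | 0.707 | – | 1.591 | – |
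| Position and momentum, Ref. [10] | 1.895 | – | 2.764 | – |
| Far field, Theorem 1 (optimal) | 2 | 2.293 | 2.702 | 2.802 |
| Position and momentum, Eq. (6) | – | 2.554 | 2.765 | 2.815 |
| Admissible, Theorem 2 | 2.803 | $2\sqrt2$ | $2\sqrt2$ | $2\sqrt2$ |

## IV. Physical implementation

The test of Theorem 1 uses the components proposed in Ref. [5]. The slits are illuminated with the amplitudes of $|u\rangle$, which are $(1,\sqrt2,1)/2$ for three slits. In that case Eq. (1) superposes two alternatives: both particles pass the central slit, or each passes the symmetric combination of the outer slits.

The two settings differ by a quarter-wave delay on alternate slits. On a screen at distance $D$, the outcomes $\pm1$ are assigned to alternating stripes of width $\ell D/2L$, where $\ell$ is the wavelength. Every detected particle is counted.

The observables of Eq. (4) need a small interferometer. One beam splitter combines the outer windows, and a second mixes its symmetric output with the central window. The setting selects the rotation $\pm\pi/8$ at the second beam splitter, whose output ports give the outcomes $\pm1$. The antisymmetric port is assigned a random outcome with mean $-1/\sqrt2$. Anything outside the three windows is assigned a fair coin toss.

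## V. Discussion

The two theorems separate two notions of a classical-like measurement. A screen cannot perfectly distinguish any two states of a finite grating, and Theorem 1 gives the exact cost of this for CHSH. A bounded Wigner symbol is a weaker requirement, and from three slits on it costs nothing. Theorem 2 keeps the link between violation and Wigner negativity, but it gives up the bare screen.

All results concern ideal, lossless devices and make no statement about detection efficiency. The two-slit upper bound uses the positivity of the Wigner function of a single slit, so we do not claim it for other profiles. For the position–momentum test we have determined the leading asymptotics, and the exact optimum at finite $N$ remains open.

## VI. Conclusion

The far-field CHSH test with $N\ge3$ slits has the exact optimum $2\sqrt2\,v_N^2$, reached by prolate spheroidal amplitudes and a striped screen. This lowers the number of slits needed in Ref. [5] from eight to three, the minimum for that apparatus. It also replaces convergence at rate $1/N$ by the best possible exponential rate. Within the full class of observables with bounded Wigner symbols, two slits come within one percent of Tsirelson's bound, and three attain it.

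## Appendix: Claims

### Claim 1: spectrum of a far-field observable

*If $|f|\le1$ and $f$ has mean $2s-1$, then the spectrum of $\Lambda^*(T(f))$ lies in $[1-2\lambda(1-s),\,2\lambda(s)-1]$.*

We use the circle interval theorem of Abreu and Speckbacher [15]: for every measurable $E$ with $|E|=2\pi s$, the largest eigenvalue of $T(\mathbf 1_E)$ is at most $\lambda(s)$.

The function $g=(1+f)/2$ takes values in $[0,1]$ and has mean $s$. So $\int g|P|^2$ is at most the integral of $|P|^2$ over a superlevel set of measure $2\pi s$, and $T(g)\le\lambda(s)$. Likewise $T(1-g)\le\lambda(1-s)$. The positive unital map $\Lambda^*$ preserves both bounds. ∎

For completeness we give a condensed form of the argument of Ref. [15], which translates blocks of zeros. Let $N\ge2$ and $0<s<1$. Maximize $\int_E|P|^2d\theta/2\pi$ over normalized $P$ and sets with $|E|=2\pi s$. By compactness a maximizer exists, with some value $\mu>s$.

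The Toeplitz matrix $\mu-T(\mathbf 1_E)$ is nonzero, singular and positive semidefinite. By Carathéodory's theorem it is the moment matrix of a positive measure with at most $N-1$ atoms. Every $P$ that vanishes at these atoms is a maximizer. Up to a phase factor and normalization, we may therefore take $P=\prod_{j=1}^{N-1}\sin\frac{\theta-\theta_j}2$.

The complement of $E$ is then, up to a null set, $V=\{P^2\le\tau\}$ for some $\tau>0$. Since $\log P^2$ is strictly concave between zeros, each component of $V$ contains a zero.

Suppose that $V$ consists of a component $V_1$ and a nonempty remainder $V_2$. Split the factors of $P$ accordingly as $P=P_1P_2$, put $Q_i=P_i^2$, and define

$$F(t_1,t_2)=\Big[\int_{V_1+t_1}+\int_{V_2+t_2}-(1-\mu)\int_0^{2\pi}\Big]Q_1(\theta-t_1)\,Q_2(\theta-t_2)\,d\theta .$$

Near the origin $F\ge0=F(0,0)$, and $F$ depends only on $t_1-t_2$. Hence $\partial_1\partial_2F(0,0)\le0$. However, using $Q_1Q_2=\tau$ at all endpoints, differentiation gives

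$$\partial_1\partial_2F(0,0)=4\int(\mu-\mathbf 1_E)\,P\,P_1'P_2'-\tau\int_{V_1}(\log Q_2)''-\tau\int_{V_2}(\log Q_1)'' .$$

The first integral vanishes by the eigenvalue equation, because $P_1'P_2'$ lies in the same space of trigonometric polynomials as $P$. The other two terms are strictly positive. This contradiction shows that $V$, and hence $E$, is an arc.

### Claim 2: concavity of the prolate eigenvalue

*For $N\ge3$, $\log\lambda$ is a concave function of $\log s$. For $N\ge4$ and $0\le s\le1$,*

$$\lambda(s)^{10}+\lambda(1-s)^{10}\le2\lambda(1/2)^{10}. \tag{7}$$

Let $0<s<1$, $\theta_0=\pi s$ and $d=N-1$. We use the following facts from Ref. [16]. The eigenvalue $\lambda(s)$ is simple. For its unit eigenvector, $P$ equals, up to a phase factor, a real even function $U$ with frequencies $-d/2,\dots,d/2$. This function satisfies

$$\big[(\cos\theta-\cos\theta_0)\,U'\big]'+\Big[\frac{N^2-1}4\cos\theta-\nu\Big]U=0$$

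for a constant $\nu$, and it has $d$ simple zeros in $(\theta_0,2\pi-\theta_0)$.

Put $\kappa=\cos(\theta_0/2)$ and $w=\cos(\theta/2)/\kappa$. Then $U$ is a polynomial of degree $d$ in $w$. Its zeros $w_j$ lie in $(-1,1)$ and are symmetric about $0$. The first term of the differential equation becomes

$$\tfrac12\sqrt{1-\kappa^2w^2}\;\partial_w\Big[(w^2-1)\sqrt{1-\kappa^2w^2}\;\partial_wU\Big].$$

Following Stieltjes' electrostatic method [18], we evaluate the equation at a zero, where $U_{ww}/U_w=\sum_{i\ne j}2/(w_j-w_i)$. After multiplication by $w_j$ this gives

$$\sum_{i\ne j}\frac{2w_j}{w_j-w_i}=\frac{2w_j^2}{1-w_j^2}+\frac{\kappa^2w_j^2}{1-\kappa^2w_j^2}. \tag{8}$$

*The positive zeros are non-decreasing in $s$.* For $w_j>0$, pair each zero with its negative. The left side of Eq. (8) becomes a constant ($1$ for even $d$, $3$ for odd $d$) plus the sum of $4/(1-w_i^2/w_j^2)$ over the other positive zeros.

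Let $\tilde s>s$, so that $\tilde\kappa<\kappa$, and list both sets of positive zeros in increasing order. Suppose that the largest ratio $w_j/\tilde w_j$ exceeds one. At that index, $w_i/w_j\le\tilde w_i/\tilde w_j$ for all $i$, and the two ratios lie on the same side of $1$. The function $4/(1-x^2)$ increases on $(0,1)$ and on $(1,\infty)$. So the left side of Eq. (8) is no larger at $s$ than at $\tilde s$. The right side is strictly larger at $s$, a contradiction.

*Concavity.* First-order perturbation theory gives $\lambda'(s)=U(\theta_0)^2$, while $\lambda(s)=s\int_0^1U(\theta_0t)^2dt$. Hence $d\log\lambda/d\log s=1/R(s)$, where

$$R(s)=\int_0^1\prod_{j=1}^d\Big(1+\frac{w^2-1}{1-w_j^2}\Big)dt,\qquad w=\frac{\cos(\theta_0t/2)}{\cos(\theta_0/2)}\ge1 .$$

At fixed $t$, the quantity $w$ is non-decreasing in $\theta_0$, because $\tan(\theta_0/2)\ge t\tan(\theta_0t/2)$. Each $w_j^2$ is non-decreasing too. So $R$ is non-decreasing, which proves concavity.

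The tangent at $s=1/2$ gives $\lambda(s)^R\le2s\,\lambda(1/2)^R$ with $R=R(1/2)$. Therefore

$$\lambda(s)^R+\lambda(1-s)^R\le2\lambda(1/2)^R .$$

Power means increase with their exponent, so Eq. (7) follows once $R\ge10$.

*Lower bound on $R$.* At $s=1/2$ we have $\kappa^2=1/2$ and $w^2-1=\cos\theta$. Summing Eq. (8) over all $j$ gives $d(d-1)\le\frac52\sum_jw_j^2/(1-w_j^2)$. Thus

$$\sum_{w_j>0}\frac1{1-w_j^2}\ge\Big\lfloor\frac d2\Big\rfloor+\frac{d(d-1)}5 .$$

The integrand of $R$ is therefore at least $(1+\cos\theta)(1+2.2\cos\theta)^2$ for $d=3$, and at least $(1+4.4\cos\theta)^2$ for $d\ge4$. On $[0,\pi/2]$, the means of $\cos\theta$, $\cos^2\theta$ and $\cos^3\theta$ are $2/\pi$, $1/2$ and $4/(3\pi)$. We obtain $R>11$ for $d=3$ and $R>16$ for $d\ge4$. ∎

### Claim 3: bias costs visibility

*For $N\ge3$, every far-field observable is a convex combination of a constant $\pm1$ and a contraction $b+vA'$ with $\|A'\|\le1$ and $v^2+3b^2\le v_N^2$.*

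Changing the sign of the observable if necessary, assume $s\ge1/2$. By Claim 1, the observable is $b+vA'$ with $\|A'\|\le1$ and

$$b=\lambda(s)-\lambda(1-s),\qquad v=\lambda(s)+\lambda(1-s)-1 .$$

Since $s\le\lambda(s)\le1$, we have $b,v\ge0$ and $b+v\le1$. Let $\mathcal E$ be the region $v^2+3b^2\le v_N^2$.

Suppose that $(b_*,1-b_*)\in\mathcal E$. Any of our points with $b\ge b_*$ lies on a segment from $(1,0)$ to some $(b_*,v')$ with $0\le v'\le1-b_*$. The latter point lies in $\mathcal E$ and defines a contraction, so this is the required decomposition. It remains to show that the points with $b<b_*$ lie in $\mathcal E$.

*Case $N\ge4$.* Take $b_*=1/20$. This is allowed because $0.95^2+3(0.05)^2=0.91<v_4^2$. If $b<b_*$ and $v\le0.95$, the point lies in $\mathcal E$.

Now let $v>0.95$. Since $2\lambda(s)=1+v+b$ and $2\lambda(1-s)=1+v-b$, Eq. (7) and the binomial theorem give

$$(1+v)^{10}+45(1+v)^8b^2\le(1+v_N)^{10}.$$

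Hence $v\le v_N$. Also $(1+v_N)^{10}-(1+v)^{10}\le10\cdot2^9(v_N-v)$. It follows that

$$v_N^2-v^2\ge2v\cdot\frac94\Big(\frac{1+v}2\Big)^8b^2\ge1.9\cdot2.25\cdot0.8\,b^2\ge3b^2 .$$

*Case $N=3$.* Put $\delta=\pi(s-\frac12)\in[0,\pi/2]$. The matrix of the arc has diagonal $s$ and off-diagonals $t_1=\cos\delta/\pi$ and $t_2=-\sin\delta\cos\delta/\pi$. Its eigenvalues are $s-t_2$ and $s+t_2/2\pm(t_2^2/4+2t_1^2)^{1/2}$. Since $|t_2|\le t_1$, the last two are the extreme ones, $\lambda(s)$ and $1-\lambda(1-s)$. Therefore

$$\pi b=2\delta-\sin\delta\cos\delta,\qquad\pi^2v^2=8-7\sin^2\delta-\sin^4\delta .$$

Take $b_*=1/4$, which is allowed because $3/4<8/\pi^2$. The function $b(\delta)$ increases, and $b(\pi/4)=(\pi-1)/2\pi>1/4$. So we need only consider $\delta\le\pi/4$. There the increasing function $2\delta/\sin\delta-\cos\delta$ is at most $(\pi-1)/\sqrt2$. Thus

$$3\pi^2b^2\le\tfrac32(\pi-1)^2\sin^2\delta\le7\sin^2\delta ,$$

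which gives $v^2+3b^2\le8/\pi^2=v_3^2$. ∎

In every case the pair $(b,v)$ supplied by Claim 1 satisfies $v\le v_N$.

### Claim 4: CHSH with biased observables

*In any finite dimension, let $A_x=b_x+v_xA_x'$ with $\|A'_x\|\le1$ and $v_x^2+3b_x^2\le r_A^2$. Let Bob's observables satisfy the same conditions with $r_B$. Then $S\le2\sqrt2\,r_Ar_B$.*

By convexity, the primed observables may be taken to have eigenvalues $\pm1$. Jordan's lemma splits each party's pair into blocks of dimension at most two [19]. A one-dimensional block can be embedded in a qubit with observables $\pm\sigma_z$. It is therefore enough to treat traceless qubit observables and a state $\cos\chi|00\rangle+\sin\chi|11\rangle$.

Put $m=\cos2\chi$ and $C=\sin2\chi$. For $A_x'=\mathbf a_x\cdot\boldsymbol\sigma$, form the four-vector $\alpha_x=(\sqrt3\,b_x,\,v_x\mathbf a_x)$, with the Bloch components ordered $z,x,y$. Define $\beta_y$ in the same way for Bob. Then $|\alpha_x|\le r_A$, $|\beta_y|\le r_B$, and $\langle A_x\otimes B_y\rangle=\alpha_x\cdot G\beta_y$, where

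$$G=\begin{pmatrix}1/3&m/\sqrt3\\ m/\sqrt3&1\end{pmatrix}\oplus\begin{pmatrix}C&0\\0&-C\end{pmatrix}.$$

We apply the Horodecki argument [20] to $G$. We have $S\le r_A\big(|G(\beta_0+\beta_1)|+|G(\beta_0-\beta_1)|\big)$. The right side is convex in each $\beta_y$, so we may take $|\beta_0|=|\beta_1|=r_B$. The vectors $\beta_0\pm\beta_1$ are then orthogonal, and their squared lengths sum to $4r_B^2$. By Cauchy–Schwarz,

$$S\le2r_Ar_B\sqrt{g_1^2+g_2^2},$$

where $g_1,g_2$ are the two largest singular values of $G$.

Let $t=\sqrt{1+3m^2}\in[1,2]$. The first block has eigenvalues $(2\pm t)/3$, and $C^2=(4-t^2)/3$. Since $(2-t)/3\le|C|\le1\le(2+t)/3$,

$$g_1^2+g_2^2=\frac{(2+t)^2}9+\frac{4-t^2}3=2-\frac29(t-1)^2\le2 .\qquad∎$$

### Claim 5: two Gaussian slits

*The two-slit value in Theorem 2 is optimal in the limit $L/\sigma\to\infty$.*

The cross-Wigner function of the two slits is $W_\varphi(q-L/2,p)\,e^{\pm ipL}$. For a Gaussian profile, $W_\varphi$ is a probability density. Condition (b) therefore gives

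$$|\langle0|A|1\rangle|\le\max_\chi\int|\tilde\varphi(p)|^2\,|\cos(pL+\chi)|\,dp=\frac2\pi+o(1).$$

Orthonormalizing the two slit states changes matrix elements by $o(1)$. Every admissible observable thus compresses to $b+\mathbf a\cdot\boldsymbol\sigma$ with

$$|b|+|\mathbf a|\le1,\qquad|\mathbf a_\perp|\le\eta'=\frac2\pi+o(1)<\frac1{\sqrt2},$$

where $\mathbf a_\perp$ is the component orthogonal to the $z$ axis.

The allowed vectors $\mathbf a$ form the convex hull of two polar caps of half-angle $\arcsin\eta'<\pi/4$. The length of a cross product is convex in each argument, so

$$|\mathbf a_0\times\mathbf a_1|\le\gamma:=2\eta'\sqrt{1-\eta'^2}.$$

The same holds for Bob's vectors $\mathbf c_0,\mathbf c_1$.

Each observable is a mixture of a traceless $\pm1$-valued observable, with weight $|\mathbf a|$, and a constant in $[-1,1]$. Let $\rho$ be the product of the four weights. Let $\xi$ be the product of cross-product lengths in Eq. (5) for the four normalized vectors. Then $\rho\xi\le\gamma^2$. Terms containing a constant have value at most $2$, so

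$$S\le2+2\rho\big(\sqrt{1+\xi}-1\big)\le2\sqrt{1+\rho\xi}\le2\sqrt{1+\gamma^2},$$

where the second step uses concavity of the square root. The limit is the value in Theorem 2.

Conversely, a Gaussian differs from its truncation to $|q|\le L/4$ by $o(1)$ in norm. The construction of Section III B therefore attains this value in the limit. ∎

### Claim 6: one far-field setting per party

*Let $\varepsilon=1-v_N$. Then $S'_N=2\sqrt2\,(1-\varepsilon)+O(\varepsilon^{3/2})$. This remains true if the position measurements are replaced by arbitrary measurements.*

Equation (6) gives the lower bound. For the upper bound, relabel the settings and outcomes so that the far-field observables are $A_1=b+vA'$ and $B_1=b'+v'B'$. By Claims 1 and 3 we may take $|b|\le1-v$, $|b'|\le1-v'$ and $0\le v,v'\le v_N$.

Let $S^\circ$ be the CHSH value with $A',B'$ in place of $A_1,B_1$. The mixture argument of Claim 5 gives $S\le2+vv'(S^\circ-2)$. If $S$ is at least the value in Eq. (6), then $1-v$, $1-v'$ and $2\sqrt2-S^\circ$ are all $O(\varepsilon)$.

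For each $O\in\{A_0,A',B_0,B'\}$ and $0\le\alpha\le2$, the tilted CHSH bound [21] states that $S^\circ+\alpha|\langle O\rangle|\le\sqrt{8+2\alpha^2}$. Taking $\alpha=\sqrt\varepsilon$ shows that $\langle O\rangle=O(\sqrt\varepsilon)$. Dropping $b$ and $b'$ therefore changes $S$ by $O(\varepsilon^{3/2})$.

What remains is bounded by Cauchy–Schwarz:

$$\langle A_0\otimes(B_0+v'B')\rangle+v\langle A'\otimes(B_0-v'B')\rangle\le\sqrt{2(1+v^2)(1+v'^2)}\le\sqrt2\,(1+v_N^2).$$

The last expression equals $2\sqrt2\,(1-\varepsilon)+O(\varepsilon^2)$. ∎
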